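\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\Grow}{\mathrm{Grow}}
\newcommand{\Flat}{\mathrm{Flat}}
\newcommand{\Curv}{\mathrm{Curv}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[Quasiconformal maps, analytic capacity, and Wolff energy]
{Quasiconformal maps, analytic capacity, and the Wolff energy of image measures}
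\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give a short proof of the following theorem of Tolsa and
Uriarte-Tuero. For $K>1$, every $K$-quasiconformal map $\phi$ of the plane and every compact
subset $E$ of a ball $B$ satisfy
$$\frac{\dot C_{\frac{2K}{2K+1},\frac{2K+1}{K+1}}(E)}{\diam(B)^{\frac2{K+1}}}\geq
c(K)\left(\frac{\gamma(\phi(E))}{\diam(\phi(B))}\right)^{\frac{2K}{K+1}}.$$
Here $\gamma$ is analytic capacity and $\dot C_{\alpha,p}$ is a Riesz capacity. We show
directly that the $K$-quasiconformal image of a compactly supported measure with linear growth
and bounded curvature has finite Wolff energy with these indices. No corona decomposition is
needed, and the improved distortion estimate for chord arc curves is replaced by one for
segments, where the gain comes from the triangle inequality.
\end{abstract}

\maketitle

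\section{Introduction}

Let $K\geq1$. By a $K$-quasiregular map on a planar domain we mean a continuous function $f$
in $W^{1,2}_{\rm loc}$ such that
$$|\bar\partial f|\leq \frac{K-1}{K+1}\,|\partial f|\quad\mbox{a.e.}$$
The injective ones are the $K$-quasiconformal maps. A compact set $E\subset\C$ is
$K$-removable when, for each open $\Omega\supset E$, all bounded $K$-quasiregular maps on
$\Omega\setminus E$ extend $K$-quasiregularly across $E$. For $K=1$ these are the null sets of
the analytic capacity
$$\gamma(E)=\sup\bigl\{|f'(\infty)|:\ f\mbox{ analytic and }|f|\leq1\mbox{ in }
\C\setminus E\bigr\},$$
where $f'(\infty)$ is the coefficient of $1/z$ in the expansion of $f$ at infinity. For
general $K$, Stoilow factorization reduces the $K$-removability of $E$ to the vanishing of
$\gamma(\phi(E))$ for all $K$-quasiconformal maps $\phi:\C\to\C$. So one wants to bound
$\gamma(\phi(E))$ by the size of $E$.

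Astala's work on area distortion \cite{Ast} identified $2/(K+1)$ as the critical dimension for
this problem. For $K>1$, Astala, Clop, Mateu, Orobitg and Uriarte-Tuero \cite{ACMOU} then
proved that compact sets of $\sigma$-finite Hausdorff measure in that dimension are
$K$-removable. The sharp estimate in terms of Riesz capacities was found by Tolsa and
Uriarte-Tuero \cite[Theorem 1.1]{TU}, and the purpose of this paper is to give a simpler proof
of it.

\begin{theorem}[Tolsa, Uriarte-Tuero]\label{teomain}
Let $K>1$. There is $c>0$, depending only on $K$, such that for every $K$-quasiconformal map
$\phi:\C\to\C$, every ball $B$ and every compact set $E\subset B$,
$$\frac{\dot C_{\frac{2K}{2K+1},\frac{2K+1}{K+1}}(E)}{\diam(B)^{\frac2{K+1}}}\geq
c\left(\frac{\gamma(\phi(E))}{\diam(\phi(B))}\right)^{\frac{2K}{K+1}}.$$
\end{theorem}

For $1<p<\infty$ and $0<\alpha p<2$, the Riesz capacity $\dot C_{\alpha,p}(E)$ is the supremum
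of $\nu(E)^p$ among the positive measures $\nu$ on $E$ with $\|I_\alpha\nu\|_{p'}\leq1$, where
$I_\alpha\nu=|z|^{\alpha-2}*\nu$ and $p'=p/(p-1)$. We will estimate it through Wolff's
inequality (see \cite{HW} or \cite[Section 4.5]{AH}):
\begin{equation}\label{eqwolff}
\|I_\alpha\nu\|_{p'}^{p'}\leq C(\alpha,p)\int\dot W^\nu_{\alpha,p}\,d\nu,\qquad
\dot W^\nu_{\alpha,p}(y)=\int_0^\infty
\biggl(\frac{\nu(B(y,r))}{r^{2-\alpha p}}\biggr)^{p'-1}\frac{dr}r.
\end{equation}
The integral $\int\dot W^\nu_{\alpha,p}\,d\nu$ is the Wolff energy of $\nu$. From now on
$\alpha=\frac{2K}{2K+1}$ and $p=\frac{2K+1}{K+1}$, and we drop the indices, so that
$$\dot W^\nu(y)=\int_0^\infty\frac{\nu(B(y,r))^{1+1/K}}{r^{2/K}}\,\frac{dr}r.$$

As in \cite{TU}, analytic capacity enters only through Tolsa's description of it by curvature.
Let $c(x,y,z)$ be the inverse of the circumradius of the triangle $xyz$ (zero if the triangle
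is degenerate), and set
$$c^2_\mu(x)=\iint c(x,y,z)^2\,d\mu(y)\,d\mu(z).$$

\begin{theorema}[\cite{To03}]
Every compact set $F\subset\C$ supports a positive measure $\mu$ such that
$\mu(F)\geq c\,\gamma(F)$, with $c>0$ absolute, and
\begin{equation}\label{eqhyp}
\mu(B(x,r))\leq r\quad\mbox{for all $x\in\C$, $r>0$},\qquad\quad
c_\mu^2\leq1\quad\mbox{$\mu$-a.e.}
\end{equation}
\end{theorema}

This is Theorem 1.1 of \cite{To03}, combined with the description of the capacity $\gamma_+$
in Section 2 of that paper. In view of \eqref{eqwolff} and Theorem A, Theorem \ref{teomain} is
a consequence of the next, more precise, result, applied to $\psi=\phi^{-1}$.

\begin{theorem}\label{teoenergy}
Let $\psi:\C\to\C$ be $K$-quasiconformal, with $K>1$. Let $\mu$ be a measure which satisfies
\eqref{eqhyp} and is concentrated on a square $Q_0$ of side length $\ell(Q_0)$. Then the image
measure $\nu=\psi_\#\mu$ satisfies
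$$\int\dot W^\nu\,d\nu\leq C(K)\,\mu(Q_0)^{1/K}\,
\frac{\ell(Q_0)^2}{\diam(\psi(Q_0))^{2/K}}.$$
\end{theorem}

The only earlier proof of Theorem \ref{teomain} that we know of is the original one, which
occupies Sections 2--7 of \cite{TU}. It does not estimate the image measure (see the discussion
in \cite[Section 2.1]{TU}). Instead it builds a new measure on $E$, scale by scale, from three
ingredients. The first is a distortion theory for Hausdorff contents with variable gauges,
later extended in \cite{ACTUV} by the methods of \cite{LSU}. The second is a variant of the
corona decomposition of \cite{To05}, which approximates $\mu$ by chord arc curves. The third is
an improved distortion estimate for these curves, which rests on bounds for the integral means
of conformal maps and on a bilipschitz extension theorem.

We use none of these ingredients, and we construct no new measure. Besides \eqref{eqwolff},
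Theorem A and the basic theory of quasiconformal maps, we only need the following form of the
area distortion theorem, due to Astala and Nesi. All of these are used in \cite{TU} as well.
A quasiconformal map $h$ of $\C$ is principal if it is conformal near infinity and
$h(z)=z+O(1/z)$ there. We write $J_h$ for its Jacobian and $m$ for area.

\begin{theoremb}[{\cite[Lemma 5.2]{AN}}]
Let $K>1$ and let $h$ be a principal $K$-quasiconformal map which is conformal in
$\C\setminus\overline\D$ and in an open set $U\subset\D$. Then
$$\int_U J_h^{K/(K-1)}\,dm\leq\pi.$$
\end{theoremb}

Several ideas below have earlier sources. The factorization of a map into a part conformal
outside a union of disks and a part conformal inside it is from \cite{Ast}. The use of a Cauchy
transform for the first factor and of Theorem B for the second comes from \cite{ACMOU}, and it
was adapted to variable densities in \cite{TU}. Our Main Lemma \ref{mainlem} is a maximal
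function counterpart of \cite[Lemma 2.11]{TU}. That lines cannot be compressed extremally was
discovered in \cite{ACMOU} (see \cite{HPS} for explicit bounds), and playing this gain against
curvature is the guiding idea of \cite{TU}. Discarding the squares whose Wolff energy is
dominated by that of larger or smaller ones is in the spirit of \cite{JNRT}. What appears to be
new is the maximal inequality for a fixed measure, the deduction from it of the gain on
segments, and the resulting direct summation of the energy.

The paper is organized as follows. Section \ref{secstrat} fixes the notation and outlines the
argument. The maximal inequality is proved in Section \ref{secreg} and applied to segments in
Section \ref{secseg}. Theorems \ref{teoenergy} and \ref{teomain} are proved in Sections
\ref{secenergy} and \ref{secproof}, and Section \ref{secfinal} collects some remarks.
Throughout, $K>1$. We write $X\lesssim Y$ if $X\leq CY$ with $C$ depending at most on $K$, and
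$X\approx Y$ if also $Y\lesssim X$. Numbered constants keep their values.

\section{Strategy for the proof of Theorem \ref{teoenergy}}\label{secstrat}

\subsection{Notation and terminology}

Squares are sets of the form $[x,x+\ell)\times[y,y+\ell)$. A square $Q$ has side length
$\ell(Q)$ and center $z_Q$, and $3Q$ is the concentric square of triple side. We denote by
$\cD_n(Q)$ the partition of $Q$ into $4^n$ equal squares (the $n$-th generation), and we set
$\cD(Q)=\bigcup_{n\geq0}\cD_n(Q)$. The length of a segment $I$ is also written $\ell(I)$.

Let $\psi:\C\to\C$ be $K$-quasiconformal and let $\mu$ be a finite measure. We put
$$q=2+\frac1K,\qquad\kappa=\frac K{K-1},\qquad s(X)=\diam(\psi(X)),\qquad
a(Q)=\frac{\ell(Q)^2}{s(Q)^{2/K}},$$
and we attach three more numbers to each square:
$$w(Q)=\frac{\mu(Q)^q}{s(Q)^{2/K}},\qquad e(Q)=\mu(Q)^{1/K}a(Q),\qquad
g(Q)=\frac{\ell(Q)^q}{s(Q)^{2/K}}.$$
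The last formula also defines $g$ on segments. Observe that
\begin{equation}\label{eqident}
w(Q)=\Bigl(\frac{\mu(Q)}{\ell(Q)}\Bigr)^2e(Q),\qquad\quad e(Q)=w(Q)^{1-2/q}\,g(Q)^{2/q}.
\end{equation}

\begin{definition}
Given $A\geq1$, a square $Q$ is $A$-regular if $\mu(Q)>0$ and
$$\wt\mu(Q):=\int\frac{\ell(Q)^2}{(\ell(Q)+|x-z_Q|)^2}\,d\mu(x)\leq A\,\mu(Q).$$
\end{definition}

This is a doubling condition with tails, of the same kind as the one in
\cite[Section 5.1]{TU}.

\subsection{Basic properties of quasiconformal maps}

Every $K$-quasiconformal map $\psi$ of $\C$ is quasisymmetric, in the following precise form
(see \cite[Chapter 3]{AIM}, in particular Section 3.10):
$$\frac{|\psi(y)-\psi(x)|}{|\psi(z)-\psi(x)|}\lesssim\max(t^K,t^{1/K}),\qquad
t=\frac{|y-x|}{|z-x|}.$$
We will use three immediate consequences.
\begin{itemize}
\item[(Q1)] If $\diam(X)\approx\diam(Y)$ and $\dist(X,Y)\lesssim\diam(Y)$, then
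$s(X)\approx s(Y)$.
\item[(Q2)] If $x\in X$ and $\diam(X)\leq2r$, then
$\psi(B(x,r))\supset B(\psi(x),c_0\,s(X))$, with $c_0=c_0(K)>0$. In particular,
$m(\psi(D))\approx s(D)^2$ for each disk $D$.
\item[(Q3)] If $P\subset Q$ are squares, then $s(Q)\lesssim(\ell(Q)/\ell(P))^K s(P)$. That is,
$a(P)\leq C_0\,a(Q)$, with $C_0=C_0(K)$.
\end{itemize}
Recall also that if a principal map is conformal outside a closed disk of radius $r$, then the
image of this disk is a continuum of logarithmic capacity $r$, and so its diameter lies between
$2r$ and $4r$.

\subsection{Outline of the argument}

The Wolff energy of $\psi_\#\mu$ is bounded by a multiple of $\sum_{Q\in\cD(Q_0)}w(Q)$, and we
have to show that this sum is $\lesssim e(Q_0)$. By linear growth, $w\leq e$. The Main Lemma
implies that the sum of $e$ over disjoint regular subsquares of any square $R$ is at most
$C_1e(R)$. This controls each single generation, and the problem is to add up the generations.

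We compare each square $Q$ with its descendants $L$ generations below, for a fixed large $L$.
Irregular squares, and squares whose descendants carry much more energy than they do, can be
absorbed into the total sum. For the other squares there are two possibilities. If almost all
the mass of $Q$ is close to a line, then the sum of $e$ over the descendants is at most
$e(Q)/(2C_1)$. This beats the constant $C_1$, and so these squares give a geometric series.
Otherwise $Q$ contributes a definite amount of curvature, and these squares are summed using
$c^2_\mu\leq1$. The lines attached to different squares are never compared with each other.
This is why no curves have to be constructed.

\section{Distortion estimates for regular squares}\label{secreg}

In this section $\mu$ is an arbitrary finite measure.

\subsection{Maps which are conformal outside a union of disks}

\begin{lemma}\label{lemout}
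Let $Q_1,\dots,Q_n$ be disjoint $A$-regular squares and let $D_j=B(z_{Q_j},\ell(Q_j)/8)$. If
$f$ is a principal quasiconformal map which is conformal outside $\bigcup_j\overline{D_j}$,
then
$$\sum_j\mu(Q_j)\lesssim A\sum_j\mu(Q_j)\,\frac{\diam(f(Q_j))}{\ell(Q_j)}.$$
\end{lemma}

\begin{proof}
Write $z_j=z_{Q_j}$, $\ell_j=\ell(Q_j)$, $\mu_j=\mu(Q_j)$ and
$\Gamma_j=\partial B(z_j,\ell_j/4)$, and set
$$F(z)=\sum_i\frac{\mu_i}{z-z_i},\qquad b_j=\sum_{i\neq j}\frac{\mu_i}{z_j-z_i}.$$
The function $Ff'$ is analytic outside $\bigcup_j\overline{D_j}$ and equals
$z^{-1}\sum_j\mu_j+O(z^{-2})$ at infinity. Since $\int_{\Gamma_j}f'\,dz=0$, Cauchy's theorem
gives
\begin{equation}\label{eqres}
2\pi\sum_j\mu_j=\Bigl|\sum_j\int_{\Gamma_j}(F(z)-b_j)\,f'(z)\,dz\Bigr|.
\end{equation}

Fix $z\in\Gamma_j$. For $i\neq j$ we have $|z_i-z_j|\geq(\ell_i+\ell_j)/2$, because the squares
are disjoint. Hence $|z-z_i|\geq|z_i-z_j|/2$, and $\ell_j+|x-z_j|\leq3|z_i-z_j|$ for all
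$x\in Q_i$. Therefore,
$$|F(z)-b_j|\leq\frac{4\mu_j}{\ell_j}+\sum_{i\neq j}\frac{\ell_j\,\mu_i}{|z_i-z_j|^2}
\leq\frac{4\mu_j+9\,\wt\mu(Q_j)}{\ell_j}\leq13A\,\frac{\mu_j}{\ell_j}.$$
Also, $f$ is analytic in the open disk $B(z,\ell_j/8)\subset Q_j$, and so
$|f'(z)|\leq8\diam(f(Q_j))/\ell_j$. Inserting both bounds in \eqref{eqres}, the lemma follows.
\end{proof}

\subsection{Maps which are conformal inside an open set}

We need Theorem B without normalizations.

\begin{lemma}\label{lemin}
Let $h:\C\to\C$ be $K$-quasiconformal, and conformal in a nonempty open set $U$ contained in a
bounded set $X$. Then
$$\int_UJ_h^\kappa\,dm\lesssim\biggl(\frac{\diam(h(X))^2}{\diam(X)^{2/K}}\biggr)^\kappa.$$
\end{lemma}

\begin{proof}
Both sides scale in the same way, since $2\kappa-2=2\kappa/K$. So we may assume that $0\in X$
and $\diam(X)=1/2$. Write $h=H\circ h_0$, where $h_0$ is the principal map whose Beltrami
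coefficient is that of $h$ in $\D$ and zero elsewhere. Then $H$ is conformal in $h_0(\D)$. As
$\diam(h_0(\D))\approx1$, (Q1) and (Q2) show that
$\dist(h_0(X),\partial h_0(\D))\gtrsim1$. By Cauchy's estimate and (Q1),
$$|H'|\lesssim\diam(h(\D))\approx\diam(h(X))\quad\mbox{on $h_0(X)$.}$$
Thus $J_h\lesssim\diam(h(X))^2J_{h_0}$ in $U$, and we apply Theorem B to $h_0$.
\end{proof}

\subsection{The main lemma}

For a square $R$, consider the maximal function
$$M_R(x)=\sup\Bigl\{\frac{e(Q)}{\mu(Q)}:\ x\in Q\in\cD(R),\ Q\mbox{ is $A$-regular}\Bigr\},$$
with $\sup\varnothing=0$. The square $R$ itself is not required to be regular.

\begin{lemma}[Main Lemma]\label{mainlem}
There is $C_1=C_1(A,K)\geq1$ such that, for every square $R$ and every Borel set $G$,
\begin{equation}\label{eqmax}
\int_GM_R\,d\mu\leq C_1\,\mu(G)^{1/K}a(R).
\end{equation}
In particular, any family of disjoint $A$-regular squares $Q_j\in\cD(R)$ satisfies
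\begin{equation}\label{eqpack}
\sum_je(Q_j)\leq\int_RM_R\,d\mu\leq C_1\,e(R).
\end{equation}
\end{lemma}

\begin{proof}
We will prove the weak type estimate
\begin{equation}\label{eqweak}
\mu\{M_R>\lambda\}\lesssim\bigl(A^2a(R)/\lambda\bigr)^\kappa\qquad\mbox{for all $\lambda>0$.}
\end{equation}
Since $1-1/\kappa=1/K$, it yields
$$\int_GM_R\,d\mu\lesssim\int_0^\infty
\min\bigl(\mu(G),(A^2a(R)/\lambda)^\kappa\bigr)\,d\lambda
\approx A^2\mu(G)^{1/K}a(R).$$

The set $\{M_R>\lambda\}$ is the disjoint union of the maximal $A$-regular squares
$Q\in\cD(R)$ with $e(Q)>\lambda\mu(Q)$, that is, with
\begin{equation}\label{eqstop}
\mu(Q)<(a(Q)/\lambda)^\kappa.
\end{equation}
It suffices to bound the total mass of finitely many of them, say $Q_1,\dots,Q_n$. Let $D_j$
be as in Lemma \ref{lemout} and let $\Omega=\bigcup_jD_j$. Let $f$ be the principal map whose
Beltrami coefficient is that of $\psi$ in $\Omega$ and zero elsewhere, and put
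$t_j=\diam(f(Q_j))$. By Lemma \ref{lemout} and H\"older's inequality with exponent $2\kappa$,
and then by \eqref{eqstop},
\begin{equation}\label{eqhalf}
\sum_j\mu(Q_j)\lesssim A^{2\kappa}\sum_j\mu(Q_j)\Bigl(\frac{t_j}{\ell(Q_j)}\Bigr)^{2\kappa}
\leq\frac{A^{2\kappa}}{\lambda^\kappa}\sum_j\biggl(\frac{t_j^2}{s(Q_j)^{2/K}}\biggr)^\kappa.
\end{equation}

The map $h=f\circ\psi^{-1}$ is conformal in $\psi(\Omega)$. It is $K$-quasiconformal in $\C$,
because $f$ is conformal outside $\overline\Omega$. By (Q1) and (Q2) for $f$, and H\"older's
inequality,
$$t_j^2\approx m(f(D_j))=\int_{\psi(D_j)}J_h\,dm
\lesssim s(Q_j)^{2/K}\biggl(\int_{\psi(D_j)}J_h^\kappa\,dm\biggr)^{1/\kappa}.$$
Now we use Lemma \ref{lemin} with $U=\psi(\Omega)$ and $X=\psi(R)$. Since $f$ is principal and
conformal outside $\overline R$, the set $h(X)=f(R)$ has diameter $\lesssim\ell(R)$. So
$$\sum_j\biggl(\frac{t_j^2}{s(Q_j)^{2/K}}\biggr)^\kappa
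\lesssim\int_{\psi(\Omega)}J_h^\kappa\,dm\lesssim a(R)^\kappa.$$
Together with \eqref{eqhalf}, this proves \eqref{eqweak}.
\end{proof}

\section{Distortion of segments}\label{secseg}

When $\mu$ is length on a segment, \eqref{eqpack} improves by itself: if one goes down enough
generations, $C_1$ can be replaced by an arbitrarily small constant.

\begin{lemma}\label{lemseg}
For each $\ve>0$ there is an integer $L=L(\ve,K)\geq1$ with the following property. If $\psi$
is $K$-quasiconformal and a segment $I$ is divided into $2^L$ equal segments $J$, then
$$\sum_Jg(J)\leq\ve\,g(I).$$
\end{lemma}

\begin{proof}
Composing $\psi$ with a similarity, we may assume that $I=[0,1)\subset\R$. Let $\mu$ be length
on $I$. Each dyadic interval $J\subset I$ is the lower side of a square $Q_J\in\cD([0,1)^2)$.
We have $\mu(Q_J)=\ell(J)$ and $\wt\mu(Q_J)\leq2\ell(J)$. So $Q_J$ is $2$-regular, and
$e(Q_J)=g(Q_J)\approx g(J)$ by (Q1). Let $M(x)$ be the supremum of $g(J)/\ell(J)$ over the
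dyadic intervals with $x\in J\subset I$. The Main Lemma, with $A=2$, gives
\begin{equation}\label{eqline}
\int_GM\,d\mu\lesssim\mu(G)^{1/K}g(I)\qquad\mbox{and}\qquad\sum_ig(J_i)\lesssim g(J),
\end{equation}
for Borel sets $G\subset I$ and for disjoint dyadic subintervals $J_i$ of a dyadic interval
$J\subset I$.

Let $N\geq2$ be a power of $2$ and let $n\geq1$. Split each dyadic interval $J\subset I$ of
length $N^{-k}$, $0\leq k<n$, into $N$ equal parts. By the triangle inequality, one of the
parts, $J^*$, satisfies $s(J^*)\geq s(J)/N$. We choose exactly one such part for each $J$ and
call it marked. Then, for all $x\in J^*$,
\begin{equation}\label{eqgain}
\frac{g(J^*)}{\ell(J^*)}=\frac{\ell(J^*)^{1+1/K}}{s(J^*)^{2/K}}
\leq N^{\frac1K-1}\,\frac{g(J)}{\ell(J)}\leq N^{\frac1K-1}M(x).
\end{equation}

Let $\cM$ be the family of maximal marked intervals, and let $G$ be the part of $I$ that they
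do not cover. At each of the $n$ steps a proportion $1/N$ of what remains gets marked, so
$\mu(G)=(1-1/N)^n$. A dyadic interval of length $N^{-n}$ lies either in a member of $\cM$ or in
$G$. Hence, by \eqref{eqline} and \eqref{eqgain},
\begin{align*}
\sum_{\ell(J)=N^{-n}}g(J)&\lesssim\sum_{J^*\in\cM}g(J^*)+\int_GM\,d\mu
\leq N^{\frac1K-1}\int_IM\,d\mu+\int_GM\,d\mu\\
&\lesssim\Bigl(N^{\frac1K-1}+(1-1/N)^{n/K}\Bigr)\,g(I).
\end{align*}
The implicit constants do not depend on $N$ or $n$. Since $K>1$, it is enough to take first $N$
and then $n$ large, and to define $L$ by $2^L=N^n$.
\end{proof}

We will use this result for squares close to a line.

\begin{lemma}\label{lemstrip}
For each $\ve>0$ there is an integer $L=L(\ve,K)\geq1$ such that, for every square $Q$ and
every line $\Lambda$, the family
$\cN=\{P\in\cD_L(Q):\dist(z_P,\Lambda)\leq3\ell(P)\}$ satisfies
$$\sum_{P\in\cN}g(P)\leq\ve\,g(Q).$$
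\end{lemma}

\begin{proof}
We may assume that $\cN\neq\varnothing$. Take a segment $I\subset\Lambda$ of length $2\ell(Q)$
which contains the orthogonal projection of $Q$, and divide it into $2^L$ equal segments.
Assign to each $P\in\cN$ one of these segments, $J$, containing the projection of $z_P$. By
(Q1), $g(P)\approx g(J)$ and $g(Q)\approx g(I)$, and each $J$ is assigned to a bounded number
of squares. All these bounds are independent of $L$, so the claim follows from Lemma
\ref{lemseg} with a smaller $\ve$.
\end{proof}

\section{Estimate of the Wolff energy of the image measure}\label{secenergy}

In this section $\psi$, $\mu$, $Q_0$ and $\nu$ are as in Theorem \ref{teoenergy}, and
$\cD_n=\cD_n(Q_0)$. By \eqref{eqhyp} we have $\mu(Q)\leq\ell(Q)$, and so, by \eqref{eqident},
\begin{equation}\label{eqwe}
w(Q)\leq e(Q)\qquad\mbox{for every square $Q$.}
\end{equation}
For $Q\in\cD_n$, the set $3Q\cap Q_0$ consists of at most nine squares from $\cD_n$. Thus, by
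(Q1),
\begin{equation}\label{eqtriple}
\sum_{Q\in\cD_n}\frac{\mu(3Q)^q}{s(Q)^{2/K}}\lesssim\sum_{Q\in\cD_n}w(Q).
\end{equation}

\subsection{Reduction to a dyadic sum}

\begin{lemma}\label{lemdyadic}
We have $\displaystyle\int\dot W^\nu\,d\nu\lesssim\sum_{Q\in\cD(Q_0)}w(Q)$.
\end{lemma}

\begin{proof}
Given $x\in Q_0$, let $Q_n$ be the square of $\cD_n$ containing $x$. Put $r_0=\infty$ and
$r_n=c_0\,s(Q_n)$ for $n\geq1$, so that $r_n$ decreases to $0$. By (Q2),
$\nu(B(\psi(x),r))\leq\mu(3Q_n)$ whenever $r<r_n$ (for $n=0$ this is trivial). Since
$r_{n+1}\approx s(Q_n)$, we get
$$\dot W^\nu(\psi(x))\leq\sum_{n\geq0}\mu(3Q_n)^{q-1}\int_{r_{n+1}}^{r_n}\frac{dr}{r^{1+2/K}}
\lesssim\sum_{n\geq0}\frac{\mu(3Q_n)^{q-1}}{s(Q_n)^{2/K}}.$$
Now integrate with respect to $\mu$ and use \eqref{eqtriple}.
\end{proof}

In order to work with finite sums, we fix $n_0\geq0$ and we set
$$\cT=\bigcup_{n=0}^{n_0}\cD_n,\qquad S=\sum_{Q\in\cT}w(Q).$$
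Our goal is to show that $S\lesssim e(Q_0)$, uniformly in $n_0$.

\subsection{The irregular squares}

\begin{lemma}\label{lemirr}
If $A=A(K)$ is large enough, the squares of $\cT$ which are not $A$-regular contribute at most
$S/4$ to $S$.
\end{lemma}

\begin{proof}
For $Q\in\cD_n$ and $0\leq k\leq n$, let $Q^k$ be the square of $\cD_{n-k}$ which contains $Q$.
Terms with $k>n$ are understood to vanish below. If $k\geq1$ and $x\notin3Q^{k-1}$, then
$|x-z_Q|\geq2^{k-1}\ell(Q)$. Hence
$$\wt\mu(Q)\leq4\sum_{k\geq0}4^{-k}\mu(3Q^k).$$
A square $R\in\cT$ equals $Q^k$ for at most $4^k$ squares $Q\in\cT$, and by (Q3) each of them
satisfies $s(Q)^{-2/K}\leq C_0\,4^ks(R)^{-2/K}$. So Minkowski's inequality and \eqref{eqtriple}
give
\begin{align*}
\biggl(\sum_{Q\in\cT}\frac{\wt\mu(Q)^q}{s(Q)^{2/K}}\biggr)^{1/q}
&\leq4\sum_{k\geq0}4^{-k}\biggl(\sum_{Q\in\cT}\frac{\mu(3Q^k)^q}{s(Q)^{2/K}}\biggr)^{1/q}\\
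&\lesssim\sum_{k\geq0}4^{-k}\,4^{2k/q}\,S^{1/q}\lesssim S^{1/q},
\end{align*}
because $q>2$. The squares which are not $A$-regular have $\mu(Q)\leq\wt\mu(Q)/A$, and so their
contribution is $\lesssim A^{-q}S$.
\end{proof}

\subsection{The families $\Grow$, $\Flat$, and $\Curv$}

We now choose the parameters, all of which depend only on $K$. We take $A$ from Lemma
\ref{lemirr}, and from now on regular means $A$-regular. This determines the constant $C_1$ of
the Main Lemma. Next we define $\ve$ by the first equation below, we take $L=L(\ve,K)$ from
Lemma \ref{lemstrip}, and we define $\tau$ by the second equation:
\begin{equation}\label{eqparam}
4\,\ve^{2/q}=\frac1{4C_1},\qquad\quad C_0\,4^L\,\tau^{1/K}=\frac1{4C_1}.
\end{equation}

Let $Q\in\cT$ be regular. We say that $P\in\cD_L(Q)$ is heavy if $\mu(P)>\tau\mu(Q)$, and we
put $Q$ in one of three families:
\begin{itemize}
\item[(a)] $Q\in\Grow$ if $\sum_{P\in\cD_L(Q)}w(P)>4\,w(Q)$.
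\item[(b)] $Q\in\Flat$ if $Q\notin\Grow$ and there is a line $\Lambda$ such that
$\dist(z_P,\Lambda)\leq3\ell(P)$ for all heavy squares $P\in\cD_L(Q)$.
\item[(c)] $Q\in\Curv$ otherwise.
\end{itemize}

\begin{lemma}\label{lemgrow}
We have $\displaystyle\sum_{Q\in\Grow}w(Q)\leq\frac S4+LC_1\,e(Q_0)$.
\end{lemma}

\begin{proof}
For the squares $Q$ of generation at most $n_0-L$, the families $\cD_L(Q)$ are pairwise
disjoint subfamilies of $\cT$. So, by (a), these squares contribute at most $S/4$. There remain
at most $L$ generations, and each contributes at most $C_1e(Q_0)$, by \eqref{eqwe} and
\eqref{eqpack}.
\end{proof}

\subsection{The packing condition for the squares from $\Flat$}

\begin{lemma}\label{lemflat}
We have
$\displaystyle\sum_{Q\in\Flat}w(Q)\leq\sum_{Q\in\Flat}e(Q)\leq2LC_1\,e(Q_0)$.
\end{lemma}

\begin{proof}
Let $Q\in\Flat$. If $P\in\cD_L(Q)$ is not heavy, then $e(P)\leq C_0\tau^{1/K}e(Q)$, by (Q3). For
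the heavy squares we use \eqref{eqident} and H\"older's inequality, and then the fact that
$Q\notin\Grow$ and Lemma \ref{lemstrip}:
\begin{align*}
\sum_{P\text{ heavy}}e(P)&\leq\Bigl(\sum_{P\text{ heavy}}w(P)\Bigr)^{1-2/q}
\Bigl(\sum_{P\text{ heavy}}g(P)\Bigr)^{2/q}\\
&\leq\bigl(4w(Q)\bigr)^{1-2/q}\bigl(\ve g(Q)\bigr)^{2/q}\leq4\,\ve^{2/q}\,e(Q).
\end{align*}
By \eqref{eqparam}, it follows that
\begin{equation}\label{eqdrop}
\sum_{P\in\cD_L(Q)}e(P)\leq\frac{e(Q)}{2C_1}.
\end{equation}

Let $\cF$ consist of the squares from $\Flat$ whose generation lies in a fixed residue class
modulo $L$. Let $\cF_k$ be the family of those squares of $\cF$ which are strictly contained in
exactly $k$ squares of $\cF$. Each $\cF_k$ is made up of disjoint regular squares, and each
square of $\cF_{k+1}$ is contained in some $P\in\cD_L(Q)$ with $Q\in\cF_k$. Applying
\eqref{eqpack} inside each such $P$, and then \eqref{eqdrop}, we obtain
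$$\sum_{Q'\in\cF_{k+1}}e(Q')\leq C_1\sum_{Q\in\cF_k}\,\sum_{P\in\cD_L(Q)}e(P)
\leq\frac12\sum_{Q\in\cF_k}e(Q).$$
The sum over $\cF_0$ is at most $C_1e(Q_0)$, again by \eqref{eqpack}. Hence
$\sum_{Q\in\cF}e(Q)\leq2C_1e(Q_0)$. To finish, we add over the $L$ residue classes and recall
\eqref{eqwe}.
\end{proof}

\subsection{The packing condition for the squares from $\Curv$}

Here we use, in its crudest form, the familiar principle that curvature controls the deviation
from a line (compare \cite{Leg}).

\begin{lemma}\label{lemcurv}
We have $\displaystyle\sum_{Q\in\Curv}w(Q)\leq4^L\tau^{-3}(L+1)\,C_1\,e(Q_0)$.
\end{lemma}

\begin{proof}
Let $Q\in\Curv$ and $\delta=2^{-L}\ell(Q)$. Since there is no line as in (b), $\cD_L(Q)$
contains at least three heavy squares. Choose two, $P_1$ and $P_2$, whose centers are as far
apart as possible, and a third one, $P_3$, whose center is at distance greater than $3\delta$
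from the line through $z_{P_1}$ and $z_{P_2}$. The width of a triangle is its height over the
longest side, so the three centers lie in no strip of width $3\delta$. Consequently, no points
$x\in P_1$, $y\in P_2$, $z\in P_3$ lie in a strip of width $\delta$. In particular
$|x-y|>\delta$, and the distance $d$ from $z$ to the line through $x$ and $y$ exceeds $\delta$.
Thus
$$c(x,y,z)=\frac{2d}{|x-z|\,|y-z|}\geq\frac{\delta}{\ell(Q)^2}=\frac{2^{-L}}{\ell(Q)}.$$
Setting $\Delta_Q=\{(x,y,z)\in Q\times Q\times Q:|x-y|>2^{-L}\ell(Q)\}$, we infer that
$$\iiint_{\Delta_Q}c(x,y,z)^2\,d\mu(x)\,d\mu(y)\,d\mu(z)
\geq4^{-L}\tau^3\,\frac{\mu(Q)^3}{\ell(Q)^2}.$$
By \eqref{eqident}, $w(Q)=\frac{\mu(Q)^3}{\ell(Q)^2}\cdot\frac{e(Q)}{\mu(Q)}$, and the last
factor is at most $M_{Q_0}(x)$ for all $x\in Q$, because $Q$ is regular. Therefore,
$$w(Q)\leq4^L\tau^{-3}\iiint_{\Delta_Q}M_{Q_0}(x)\,c(x,y,z)^2\,d\mu(x)\,d\mu(y)\,d\mu(z).$$
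If $(x,y,z)\in\Delta_Q$, then $x\in Q$ and $|x-y|/\sqrt2\leq\ell(Q)<2^L|x-y|$. So each triple
belongs to at most $L+1$ of the sets $\Delta_Q$, and
$$\sum_{Q\in\Curv}w(Q)\leq4^L\tau^{-3}(L+1)\int_{Q_0}M_{Q_0}(x)\,c^2_\mu(x)\,d\mu(x).$$
Since $c^2_\mu\leq1$ $\mu$-a.e., the lemma follows from \eqref{eqmax}.
\end{proof}

\subsection{Proof of Theorem \ref{teoenergy}}

Lemmas \ref{lemirr}--\ref{lemcurv} account for all the squares of $\cT$, and they give
$$S\leq\frac S2+C(K)\,e(Q_0).$$
As $S$ is finite, $S\leq2C(K)\,e(Q_0)$. Letting $n_0\to\infty$ and using Lemma
\ref{lemdyadic}, we get $\int\dot W^\nu\,d\nu\lesssim e(Q_0)$, which is the desired
estimate. \qed

\section{Proof of Theorem \ref{teomain}}\label{secproof}

We may assume that $\gamma(\phi(E))>0$. Let $\mu$ be the measure given by Theorem A for
$F=\phi(E)$, let $\psi=\phi^{-1}$, and let $Q_0\supset\phi(B)$ be a square with
$\ell(Q_0)=2\diam(\phi(B))$. Then $\diam(\psi(Q_0))\geq\diam(B)$. The measure $\nu=\psi_\#\mu$
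is supported on $E$, and $\nu(E)=\mu(Q_0)\gtrsim\gamma(\phi(E))$. By \eqref{eqwolff} and Theorem
\ref{teoenergy},
$$\|I_\alpha\nu\|_{p'}^{p'}\lesssim\nu(E)^{1/K}\,\frac{\diam(\phi(B))^2}{\diam(B)^{2/K}}.$$
We test the capacity with $\nu/\|I_\alpha\nu\|_{p'}$. Since $p/p'=\frac K{K+1}$ and
$p-\frac1{K+1}=\frac{2K}{K+1}$, we conclude that
\begin{align*}
\dot C_{\alpha,p}(E)\geq\frac{\nu(E)^p}{\|I_\alpha\nu\|_{p'}^p}
&\gtrsim\diam(B)^{\frac2{K+1}}\biggl(\frac{\nu(E)}{\diam(\phi(B))}\biggr)^{\frac{2K}{K+1}}\\
&\gtrsim\diam(B)^{\frac2{K+1}}
\biggl(\frac{\gamma(\phi(E))}{\diam(\phi(B))}\biggr)^{\frac{2K}{K+1}},
\end{align*}
with constants depending only on $K$. \qed

\section{Final remarks}\label{secfinal}

Theorem \ref{teoenergy} fails for $K=1$, as length on a segment shows. In the proof, the
assumption $K>1$ makes $\kappa$ finite and, above all, it makes the factor $N^{\frac1K-1}$ in
\eqref{eqgain} small. That estimate expresses a simple obstruction. Extremal compression of a
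segment would shrink each of its $N$ equal parts by a factor of about $N^{-(K+1)/2}$ relative
to the whole, and $N$ arcs of that size are too small to make up the image of the segment.

The exponent of $\mu(Q_0)$ in Theorem \ref{teoenergy} cannot be increased. Indeed, take
$Q_0=[0,1)^2$ and $\psi(z)=z|z|^{K-1}$, and let $\mu$ be one half of length on $[0,t]$, with
$0<t<1$. Then $\nu$ has mass $t/2$ and its support has diameter $t^K$, so its Wolff energy is
$\gtrsim t^{q-2}=t^{1/K}$. For the sharpness of the indices of the capacity in Theorem
\ref{teomain}, see the examples in \cite[Section 8]{TU}.

\end{document}
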